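\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sR}{\mathcal R}
\newcommand{\sZ}{\mathcal Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{Relative Quadrics, and Fibered Surfaces of Slope Less Than Four}
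\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f\colon S\to B$ be a relatively minimal fibration of a smooth complex projective surface over a curve. We prove that $K_f^2\geq 4\chi_f$ whenever the general fiber has gonality at least four. As an application, every non-hyperelliptic fibration of genus $g\geq 7$ has slope at least four. The bound on the genus is optimal, and it improves the bound $g\geq 16$ of Lu and Zuo.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f\colon S\to B$ be a relatively minimal fibration of a smooth projective surface, with general fiber $F$ of genus $g\geq 2$. Its basic invariants are the self-intersection of $K_f=K_S-f^*K_B$ and the degree $\chi_f$ of $f_*\sO_S(K_f)$. When $\chi_f>0$, the ratio $K_f^2/\chi_f$ is called the \emph{slope} of $f$. It is at least $4-4/g$ (\emph{cf}. \cite{Xiao}, and \cite{CH} for semistable fibrations), and this value is attained by hyperelliptic fibrations.

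In this paper, we study which other curves can be the general fiber of a fibration of slope less than four. The problem goes back to the work of Konno \cite{K93}, \cite{K96}. It is the relative counterpart of a conjecture of Reid \cite{Reid}, which predicts that a canonical surface with $K^2<4p_g-12$ is not a component of the intersection of the quadrics containing it. By analogy, one expects the slope to be at least four as soon as the canonical model of $F$ is cut out by quadrics. Our main theorem confirms this in every genus.

\begin{thm}\label{main}
Let $f\colon S\to B$ be a relatively minimal fibration whose general fiber has gonality at least four. Then
\[ K_f^2\;\geq\;4\chi_f. \]
\end{thm}

The constant cannot be improved. Indeed, equality holds for the double covers of $E\times B$ branched along a smooth ample divisor, where $E$ is an elliptic curve. The fibers of these examples are bielliptic, and they have gonality four if $g\geq 5$.

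By combining Theorem \ref{main} with an estimate for trigonal fibers, we find the exact genus from which a slope less than four forces $F$ to be hyperelliptic.

\begin{thm}\label{nonhyp}
Let $f\colon S\to B$ be a relatively minimal fibration whose general fiber $F$ is a non-hyperelliptic curve of genus $g$.
\begin{enumerate}
\item[(i)] If $g\geq 7$, then $K_f^2\geq 4\chi_f$.
\item[(ii)] If $g\geq 9$ and $K_f^2=4\chi_f>0$, then $F$ is bielliptic.
\end{enumerate}
Moreover, there is such a fibration with $g=6$, $K_f^2=39$ and $\chi_f=10$.
\end{thm}

The closest earlier result is due to Lu and Zuo \cite{LZ}, who prove the inequality in (i) for $g\geq 16$. In lower genus, it was known for special classes of fibers. Konno \cite{K99} obtains the lower bound $6(g-1)/(g+1)$ for the slope when $g$ is odd and $F$ has maximal Clifford index. This is the case $g=5$ of Theorem \ref{main}, and we do not reprove it. Barja \cite{Barja} treats bielliptic fibers of genus $g\geq 6$. For trigonal fibers, there are the bound $14(g-1)/(3g+1)$ of \cite{K96} and, if $f$ is semistable, the bound $24(g-1)/(5g+1)$ of \cite{SF}. Finally, the bound $5-6/g$ holds for plane quintics and for Maroni-general trigonal curves of even genus \cite{BS}, and more generally when the second Hilbert point of $F$ is semistable (\emph{cf}. \cite{FJ}). Thus the new cases of Theorem \ref{main} lie in the range $6\leq g\leq 15$, although our argument works uniformly for $g\geq 6$.

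In view of Pardini's proof of the Severi inequality \cite{Pardini}, the two theorems have the following consequence for irregular surfaces.

\begin{cor}\label{irregular}
Let $S$ be a minimal surface of general type with $q(S)>0$ and $K_S^2<4\chi(\sO_S)$. Then the general fiber of the Albanese map of $S$ is either a hyperelliptic curve, or a trigonal curve of genus at most six.
\end{cor}

The proof of Theorem \ref{main} depends on whether the bundle $\sI$ of quadrics through the fibers is nef. If it is, we use the Clifford algebras of these quadrics to construct an effective divisor of degree proportional to $K_f^2-4\chi_f$ on the total space of $\sI$ (\emph{cf}. \S\ref{nefsection}). The sheaves involved are spinor sheaves as in \cite{BEH} and \cite{Add}, and the geometric input is the pair of pencils used by Green and Lazarsfeld \cite{GL} in their proof of Petri's theorem. If $\sI$ is not nef, we combine Xiao's method with an estimate for the second multiplication map, as is done in \cite{LZ}. Our estimate is obtained by factoring out a general canonical form, and its error term cancels against the surplus in Xiao's inequality (\emph{cf}. \S\ref{clifftwo}). A negative quotient of $\sI$ then supplies the term that is missing in genus six and seven.

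All varieties are defined over $\C$. For the classical results on curves, we refer to \cite{ACGH}. In particular, a curve $F$ of genus $g\geq 5$ has Clifford index $\Cliff(F)\geq 2$ unless it is hyperelliptic, trigonal, or a smooth plane quintic. If $\Cliff(F)\geq 2$, the ideal of the canonical curve is generated by quadrics by Petri's theorem.

\section{Harder--Narasimhan Weights and the Slope}

In this section, we bound $K_f^2$ from below in terms of a filtration of the space of canonical forms of a general fiber.

\subsection{Weighted Vector Spaces}

\begin{defn}
A \emph{weighted space} is a finite-dimensional vector space $W$ with a decreasing, left-continuous filtration $\{W^t\}_{t\geq 0}$ such that $W^0=W$ and $W^t=0$ for $t\gg 0$. Its \emph{weights} are the jumps of the filtration, counted with multiplicity. Their sum and their average are
\[ w(W)\;=\;\int_0^\infty \dim W^t\,dt \quad\mbox{and}\quad \overline w(W)\;=\;\frac{w(W)}{\dim W}. \]
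\end{defn}

Subspaces, quotients and symmetric powers of a weighted space are weighted in the natural way, and $w(W)=w(W')+w(W/W')$ for any subspace $W'$. If $t_1\geq\ldots\geq t_l\geq t_{l+1}=0$, and $W_k\subseteq W^{t_k}$ are subspaces, then
\begin{equation}\label{steps}
w(W)\;\geq\;\sum_{k=1}^l (t_k-t_{k+1})\dim W_k .
\end{equation}

The next lemma is a form of the semistability of Veronese embeddings, which is a case of Kempf's theorem \cite{Kempf}. We include an elementary proof. Denote by $P_a$ the space of forms of degree $a$ in a fixed set of variables $z_0,\ldots,z_n$.

\begin{lem}\label{forms}
Suppose that $P_a$, $P_b$ and $P_{a+b}$ are weighted so that $P_a^s\cdot P_b^t\subseteq P_{a+b}^{s+t}$ for all $s,t$. Then
$\overline w(P_{a+b})\geq\overline w(P_a)+\overline w(P_b)$.
\end{lem}

\begin{proof}
Fix a monomial order. Any two filtrations of a vector space have a common adapted basis. Hence $P_a$ has a basis $\{p_I\}_{|I|=a}$ such that $p_I$ has leading monomial $z^I$ and lies in $P_a^{s_I}$, with $\sum s_I=w(P_a)$. Choose $q_J\in P_b^{t_J}$ in the same way. If we pick one decomposition $M=I+J$ for each multi-index $M$ of degree $a+b$, then the products $p_Iq_J$ form a basis of $P_{a+b}$. The numbers
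\[ c_{IJ}\;=\;\binom aI\binom bJ\binom{a+b}{I+J}^{-1} \]
satisfy $\sum_{I+J=M}c_{IJ}=1$. Therefore, by averaging over the possible choices,
\[ w(P_{a+b})\;\geq\;\sum_{I,J}c_{IJ}\,(s_I+t_J). \]
Now $\binom{|M|}{M}^{-1}$ is the integral of $z^M$ over the simplex $\{z_i\geq 0,\ \sum z_i=1\}$, up to a factor which depends only on $|M|$. As $\sum_J\binom bJ z^J=1$ on the simplex, the sum $\sum_J c_{IJ}$ does not depend on $I$. Hence it equals $\dim P_{a+b}/\dim P_a$. Similarly $\sum_I c_{IJ}=\dim P_{a+b}/\dim P_b$, and the lemma follows.
\end{proof}

\subsection{Two Lower Bounds for \texorpdfstring{$K_f^2$}{the Self-Intersection}}

From now on, $f\colon S\to B$ is a relatively minimal fibration whose general fiber $F$ is not hyperelliptic. We set
\[ \sE=f_*\sO_S(K_f),\qquad \sR=f_*\sO_S(2K_f),\qquad \sI=\ker\big(\Sym^2\sE\to\sR\big). \]
Recall that $K_f$ is nef, that $\deg\sR=K_f^2+\chi_f$, and that $\sE$ is nef by Fujita's theorem \cite{Fujita}. Note that $\sI$ is a subbundle of $\Sym^2\sE$.

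For a vector bundle $\sG$ on $B$, let $\sG^t$ be the largest term of its Harder--Narasimhan filtration all of whose slopes are at least $t$. The fibers of the subbundles $\sE^t$ turn $V=H^0(F,K_F)$ into a weighted space. Its weights satisfy
\[ \mu_1\geq\mu_2\geq\ldots\geq\mu_g\geq 0\quad\mbox{and}\quad \mu_1+\ldots+\mu_g=\chi_f. \]
By Noether's theorem, $R=H^0(F,2K_F)$ is a quotient of $\Sym^2V$, and we weight it accordingly. For a non-zero subspace $U\subseteq V$, we denote by $d(U)$ the degree of the moving part of the linear series defined by $U$. This is an increasing function of $U$. We abbreviate $d(t)=d(V^t)$.

The first bound is due to Xiao \cite{Xiao}.

\begin{lem}\label{xiao}
If $\mu_1\geq t_1\geq\ldots\geq t_l\geq 0$, then
\[ K_f^2\;\geq\;\sum_{k=1}^{l-1}\big(d(t_k)+d(t_{k+1})\big)(t_k-t_{k+1})\;+\;\big(d(t_l)+2g-2\big)\,t_l. \]
\end{lem}

\begin{proof}
Let $Z_t$ be the divisorial part of the base scheme of $f^*\sE^t\to\sO_S(K_f)$. By \cite[Lemma 3]{Xiao}, the class $N_t=K_f-Z_t-tF$ is nef, and $N_t\cdot F=d(t)$. If $s\leq t$, then $Z_t-Z_s$ is effective, so that
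\[ N_s^2-N_t^2=(N_s+N_t)\cdot\big(Z_t-Z_s+(t-s)F\big)\geq\big(d(s)+d(t)\big)(t-s). \]
Likewise $K_f^2-N_t^2\geq(d(t)+2g-2)\,t$. We add these inequalities and use $N_{t_1}^2\geq 0$.
\end{proof}

The first part of the next lemma is standard (\emph{cf}. \cite{K93} and \cite{LZ}).

\begin{lem}\label{mult}
We have $K_f^2+\chi_f\geq w(R)$. If $\sI$ is not nef, then
\[ K_f^2+\chi_f\;\geq\;w(R)+2\mu_g. \]
\end{lem}

\begin{proof}
Let $\sI'\subseteq\sI$ be a subbundle with $\deg\sI'\geq\deg\sI$, and set $\sG=\Sym^2\sE/\sI'$. Since $\Sym^2\sE/\sI$ is a subsheaf of $\sR$ of full rank, we have $\deg\sR\geq\deg\sG$. Let $G$ be the fiber of $\sG$ at the point $f(F)$, weighted as a quotient of $\Sym^2V$. All slopes of $\sE^s\otimes\sE^t$ are at least $s+t$, so this bundle maps into $\sG^{s+t}$. As $\sG$ is nef, we obtain
\[ K_f^2+\chi_f\;\geq\;\deg\sG\;=\;\int_0^\infty\rk\sG^t\,dt\;\geq\;w(G). \]
The first inequality is the case $\sI'=\sI$. If $\sI$ is not nef, it has a quotient bundle of negative degree, and we may take $\sI'\neq\sI$. Then the kernel of $G\to R$ is non-zero. Its weights are at least $2\mu_g$, and hence $w(G)\geq w(R)+2\mu_g$.
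\end{proof}

\section{Fibrations with a Nef Bundle of Quadrics}\label{nefsection}

In this section we assume that $g\geq 5$ and $\Cliff(F)\geq 2$, and we prove the inequality of Theorem \ref{main} when $\sI$ is nef.

\subsection{The Clifford Complex of a Quadric}

An element $Q\in\Sym^2V$ is a quadratic form on $V^*$, possibly degenerate. Let $\Cl(Q)$ be its Clifford algebra. It has dimension $2^g$, and it is generated by $V^*$ with the relations $e^2=Q(e)$. If $\{x_i\}$ and $\{e_i\}$ are dual bases of $V$ and $V^*$, we set
\[ s\;=\;\sum_i e_i\otimes x_i\;\in\;H^0(F,V^*\otimes K_F). \]
When $Q$ vanishes on the canonical curve, we have $s^2=Q(s)=0$. Thus left multiplication by $s$ defines a complex
\begin{equation}\label{cliffordcomplex}
\Cl(Q)\longrightarrow\Cl(Q)\otimes V\longrightarrow\Cl(Q)\otimes R.
\end{equation}

\begin{lem}\label{goodquadric}
There is a quadric $Q$ containing the canonical curve $F$, and smooth at each of its points, such that the kernel of the second map in \eqref{cliffordcomplex} has dimension at most $2^g$.
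\end{lem}

\begin{proof}
As $\Cliff(F)\geq 2$, there is a line bundle $A$ of degree $g-1$ with $h^0(A)=2$ such that both $A$ and $A'=K_F\otimes A^{-1}$ are globally generated (\emph{cf}. \cite{GL}). These conditions are open in $W^1_{g-1}(F)$, all of whose components have dimension at least $g-4>0$. So we may assume that $A\not\simeq A'$. Let $a_0,a_1$ and $a'_0,a'_1$ be bases of $H^0(A)$ and $H^0(A')$. By the base point free pencil trick, the four entries of the matrix $M=(a_ia'_j)$ are linearly independent in $V$. Hence $Q=\det M\in\Sym^2V$ is a quadric of rank four containing $F$. It is smooth along $F$, because $M$ has rank one at every point of $F$.

The radical of $Q$ generates a nilpotent ideal of $\Cl(Q)$, and the quotient is the algebra of $4\times 4$ matrices. Thus every composition factor of the left module $\Cl(Q)$ is the spin module $\Delta=\C^2\oplus\C^2$. The section $s$ interchanges the two summands of $\Delta$, acting by $M$ and by its adjugate. Its kernel on $\Delta\otimes\sO_F$ is therefore $A^{-1}\oplus (A')^{-1}$. It follows that
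\[ \ker\big(\Delta\otimes V\to\Delta\otimes R\big)\;\simeq\;H^0(A')\oplus H^0(A) \]
has the same dimension as $\Delta$. Since taking the kernel is a left exact functor of the module, the kernel for $\Cl(Q)$ has dimension at most $\dim\Cl(Q)$.
\end{proof}

\subsection{An Effective Divisor on the Space of Quadrics}

We now let the fiber and the quadric vary.

\begin{thm}\label{nef}
If $\Cliff(F)\geq 2$ and $\sI$ is nef, then $K_f^2\geq 4\chi_f$.
\end{thm}

\begin{proof}
Let $T$ be the complement of the zero section in the total space of $\sI$. Since $\rk\sI=\binom{g-2}{2}\geq 2$, we have $\Pic(T)=\Pic(B)$, and so divisors on $T$ have a degree. If the pull-back of a line bundle $\mathcal D$ on $B$ has a non-zero section on $T$, then there is a non-zero map $\Sym^k\sI\to\mathcal D$ for some $k\geq 0$. As $\sI$ is nef, it follows that \emph{effective divisors on $T$ have non-negative degree}.

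Consider the smooth variety $Y=S\times_BT$, with its flat projective morphism $\pi\colon Y\to T$. Let $\omega$ be the pull-back of $\sO_S(K_f)$ to $Y$. We omit the other pull-backs from the notation, so that
\[ \pi_*\omega=\sE,\qquad R^1\pi_*\sO_Y=\sE^*,\qquad R^1\pi_*\omega=\sO_T. \]
We work in Chow groups with rational coefficients, and we set $K=c_1(\omega)$ and $\lambda=c_1(\sE)$. The classes $\pi_*(K^2)$ and $\lambda$ have degrees $K_f^2$ and $\chi_f$. It is therefore enough to show that $\pi_*(K^2)-4\lambda$ is effective.

The bundle $\sE^*$ on $T$ carries a tautological quadratic form $Q$, which is non-zero at every point. Its Clifford algebra $\sC$ is a vector bundle of rank $2r$, where $r=2^{g-1}$, and it is filtered with quotients $\bigwedge^k\sE^*$. The evaluation map $\sE\to\omega$ is a section $s$ of $\sE^*\otimes\omega$ with $Q(s)=0$. On $Y$ we define
\[ \sZ\;=\;\ker\big(s\colon\sC\to\sC\otimes\omega\big)\quad\mbox{and}\quad\sB\;=\;\sC/\sZ . \]
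The sheaf $\sZ$ is reflexive, and $\sB$ is torsion free. Since $s^2=0$, multiplication by $s$ embeds $\sB$ into $\sZ\otimes\omega$.

Let $\Sigma\subset Y$ be the closed set where $s$ lies in the radical of $Q$. By Lemma \ref{goodquadric}, $\pi(\Sigma)$ is a proper closed subset of $T$. Near a point outside $\Sigma$, after trivializing $\omega$, there is a section $e$ of $\sE^*$ with $se+es=1$. Hence, away from $\Sigma$, the sheaf $\sZ$ is a subbundle of rank $r$ and $\sB=\sZ\otimes\omega$. As the Chern classes of $\sC$ come from the curve $B$, we have $\ch(\sC)=2r-r\lambda=2r\,e^{-\lambda/2}$. Thus we can write
\begin{equation}\label{chern}
\ch(\sB)\,e^{\lambda/2}=r+b_1+b_2+\ldots,\qquad \ch(\sZ)\,e^{\lambda/2}=r-b_1-b_2-\ldots,
\end{equation}
with $b_i$ of codimension $i$. We now exhibit three effective classes on $T$.

\smallskip
First, the inclusion $\sB\subseteq\sZ\otimes\omega$ shows that $rK-2b_1$ is the class of an effective divisor supported on $\Sigma$. Each of its components maps onto a divisor of $T$, and $K$ is nef on the fibers of $\pi$. Therefore
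\begin{equation}\label{eff1}
\pi_*\big((rK-2b_1)\cdot K\big)\quad\mbox{is effective.}
\end{equation}

Secondly, let $c\mapsto c^{\dagger}$ be the anti-automorphism of $\sC$ which fixes $\sE^*$, and let $\tau\colon\sC\to\det\sE^*$ be the projection onto the top quotient of the filtration. The pairing $\langle c,c'\rangle=\tau(c^\dagger c')$ is perfect, because up to sign it induces the wedge pairings between $\bigwedge^k\sE^*$ and $\bigwedge^{g-k}\sE^*$. Moreover $\langle sc,c'\rangle=\langle c,sc'\rangle$. It follows that $\sZ^\perp=\sZ$ away from $\Sigma$, and hence everywhere, since both sheaves are saturated in $\sC$. This gives
\[ \sB^*\simeq\sZ\otimes\det\sE\quad\mbox{and}\quad\sB^{**}\simeq\sZ^*\otimes\det\sE^*. \]
As $\sZ$ is locally free outside a subset of codimension three, \eqref{chern} yields
\[ \ch(\sB^{**})\,e^{\lambda/2}\;=\;r+b_1-b_2+\ldots . \]
Thus $-2b_2=\ch_2(\sB^{**}/\sB)$. The sheaf $\sB^{**}/\sB$ is supported in codimension at least two, so this is the class of an effective cycle. Therefore
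\begin{equation}\label{eff2}
-\pi_*b_2\quad\mbox{is effective.}
\end{equation}

Finally, consider the exact sequence
\[ 0\longrightarrow\sZ\otimes\omega\longrightarrow\sC\otimes\omega\longrightarrow\sB\otimes\omega\longrightarrow 0. \]
At every point of $T$, some element of $\sE^*$ is invertible in $\sC$. Hence the map $\pi_*(s)\colon\sC\to\sC\otimes\sE$ is injective on every fiber, and the map $R^1\pi_*(s)\colon\sC\otimes\sE^*\to\sC$, which is Clifford multiplication, is surjective. The latter factors through $R^1\pi_*(\sZ\otimes\omega)$, so that $R^1\pi_*(\sB\otimes\omega)=0$. By Lemma \ref{goodquadric} and semicontinuity, the sheaf
\[ \pi_*(\sZ\otimes\omega)\;=\;\ker\big(\sC\otimes\sE\to\sC\otimes\sR\big) \]
has rank at most $2r$. It contains the subbundle $\sC$, and so it equals $\sC$. We obtain an injection
\[ \sG\;=\;(\sC\otimes\sE)/\sC\;\hookrightarrow\;\pi_*(\sB\otimes\omega). \]
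On a general fiber of $\pi$ the bundle $\sB$ has degree $r(g-1)$. Hence both sheaves have rank $2r(g-1)$, and the cokernel is torsion. In codimension one, $\ch(\sG)\,e^{\lambda/2}$ equals $2r\lambda$. By the Grothendieck--Riemann--Roch theorem, applied to $\sB\otimes\omega$ and to $\omega$, the class $\ch\big(\pi_*(\sB\otimes\omega)\big)\,e^{\lambda/2}$ equals $r\lambda+\pi_*(\tfrac12 b_1K+b_2)$ in codimension one. The difference is the first Chern class of the cokernel. Therefore
\begin{equation}\label{eff3}
\pi_*\big(\tfrac12 b_1K+b_2\big)-r\lambda\quad\mbox{is effective.}
\end{equation}

The sum of \eqref{eff2}, \eqref{eff3} and one quarter of \eqref{eff1} is $\frac r4\big(\pi_*(K^2)-4\lambda\big)$. This proves the theorem.
\end{proof}

\section{Non-Hyperelliptic Fibrations}

In this section we estimate $w(R)$, and we prove the results stated in the Introduction.

\subsection{Fibers of Clifford Index at Least Two}\label{clifftwo}

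Assume that $g\geq 6$ and $\Cliff(F)\geq 2$. Choose a complete flag
\[ U_1\subset U_2\subset\ldots\subset U_g=V\quad\mbox{with}\quad U_i\subseteq V^{\mu_i}, \]
and set $\delta_i=\mu_i-\mu_{i+1}$, where $\mu_{g+1}=0$. Thus $\chi_f=\sum i\,\delta_i$. We write $U_iU_j\subseteq R$ for the span of the products of elements of $U_i$ and $U_j$.

The hyperplane $U_{g-1}$ corresponds to a point $p$ of the canonical space $\PP^{g-1}$. We set $\varepsilon=0$ if $p\notin F$, in which case $U_{g-1}$ is base point free. We set $\varepsilon=1$ if $p\in F$, in which case $U_{g-1}=H^0(K_F-p)$. Furthermore, we define
\[ N\;=\;g-1-\varepsilon\quad\mbox{and}\quad L\;=\;K_F-\varepsilon p . \]
Then $U_{N+1}=H^0(L)$. The line bundle $L$ is very ample because $F$ has gonality at least four, and it has degree $2N+\varepsilon$.

\begin{lem}\label{surplus}
We have $\;K_f^2\;\geq\;4\chi_f+2(\mu_2-\mu_N)-\varepsilon\,\delta_{g-1}-4\mu_g$.
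\end{lem}

\begin{proof}
Set $d_i=d(U_i)$, so that $d_{g-1}=2g-2-\varepsilon$ and $d_g=2g-2$. For $2\leq i\leq g-2$, let $M$ be the moving part of $U_i$. It is special, and $h^0(M)\geq i$. If $h^1(M)\geq 2$, then $d_i\geq 2h^0(M)$ since $\Cliff(F)\geq 2$. If $h^1(M)=1$, then $d_i=g-2+h^0(M)$. In both cases $d_i\geq 2i$. Hence this inequality holds for all $2\leq i\leq N$.

Lemma \ref{xiao} with $t_i=\mu_i$ gives
\[ K_f^2-4\chi_f\;\geq\;\sum_{i=1}^{g-1}(d_i+d_{i+1}-4i)\,\delta_i\;-\;4\mu_g. \]
The coefficient of $\delta_i$ is non-negative for $i\leq g-2$, at least two for $2\leq i\leq N-1$, and equal to $-\varepsilon$ for $i=g-1$.
\end{proof}

Next, let $x\in U_{N+1}$ be a general element, so that $U_{N+1}=U_N\oplus\C x$. We consider the subquotient
\[ \overline R\;=\;U_{N+1}U_{N+1}\,\big/\,x\,U_{g-1} \]
of $R$. For $1\leq i,j\leq N$, let $\rho(i,j)$ be the dimension of the image of $U_iU_j$ in $\overline R$.

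\begin{lem}\label{ranks}
The subspace $U_{N+1}U_{N+1}$ has codimension $2\varepsilon$ in $R$. Moreover,
\[ \rho(i,j)\geq i+j-1,\qquad\rho(N-1,N)\geq 2N-1,\qquad\rho(N,N)=2N. \]
\end{lem}

\begin{proof}
Suppose first that $\varepsilon=0$. Then $U_{N+1}U_{N+1}=R$. By Petri's theorem, some quadric containing $F$ does not pass through $p$. This means that $x^2\in U_NV$, and so $R=U_NU_N+xU_N$. Hence $\overline R$ is spanned by $U_NU_N$, and it has dimension $(3g-3)-(g-1)=2N$.

Suppose now that $\varepsilon=1$, and choose $y\in V\smallsetminus U_{g-1}$. The quadrics containing $F$ have the form $y\ell+q$ with $\ell\in U_{g-1}$ and $q\in\Sym^2U_{g-1}$. As they generate the ideal of $F$, the forms $\ell$ span the conormal space of $F$ at $p$, which has dimension $g-2$. Thus $U_{g-1}U_{g-1}$ has codimension at most two in $R$, and it equals $H^0(2K_F-2p)$. Again $\overline R$ is spanned by $U_NU_N$, and it has dimension $(3g-5)-(g-1)=2N$.

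In both cases $\rho(N,N)=2N$. Since $U_{N-1}U_N$ has codimension at most one in $U_NU_N$, we also get $\rho(N-1,N)\geq 2N-1$.

For the remaining inequality, we follow Castelnuovo. Let $\Gamma\in|L|$ be the divisor of $x$. By the uniform position principle \cite[Chapter III, \S1]{ACGH}, the ordered $j$-tuples of distinct points on the reduced members of $|L|$ form an irreducible variety, which dominates $F^j$ if $j\leq N$. Consequently, \emph{any} $j$ points of $\Gamma$ impose independent conditions on $U_j$. Now take $i+j-1$ points of $\Gamma$, and single out one of them. We can find $u\in U_i$ and $u'\in U_j$ which do not vanish at that point, while $u$ vanishes at $i-1$ of the others and $u'$ at the remaining $j-1$. So the image of $U_iU_j$ in $H^0(\Gamma,2L|_\Gamma)$ has dimension at least $i+j-1$. As the restriction to $\Gamma$ factors through $\overline R$, the proof is complete.
\end{proof}

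\begin{prop}\label{weight}
We have $\;w(R)\;\geq\;5\chi_f-(\mu_2-\mu_N)+\varepsilon(g-5)\,\delta_{g-1}+(g-6)\,\mu_g$.
\end{prop}

\begin{proof}
The image of $U_iU_j$ lies in $\overline R^{\,\mu_i+\mu_j}$. We apply \eqref{steps} to these images, with $(i,j)$ running through the sequence
\begin{gather*}
(1,1),\;(1,2),\;(1,3),\;(2,3),\;(2,4),\;\ldots,\;(i,i+1),\;(i,i+2),\;\ldots,\\
(N-2,N-1),\;(N-2,N),\;(N-1,N),\;(N,N).
\end{gather*}
By Lemma \ref{ranks}, the last pair contributes $4N\mu_N$, and the coefficient of $\delta_i$ coming from the other pairs is
\begin{align*}
\rho(1,1)+\rho(1,3)&\;\geq\;4&&\mbox{for } i=1,\\
\rho(i-1,i)+\rho(i,i+2)&\;\geq\;4i-1&&\mbox{for } 2\leq i\leq N-2,\\
\rho(N-2,N-1)+\rho(N-1,N)&\;\geq\;4(N-1)-1&&\mbox{for } i=N-1.
\end{align*}
Therefore
\[ w(\overline R)\;\geq\;4(\mu_1+\ldots+\mu_N)-(\mu_2-\mu_N). \]
Since $x\in V^{\mu_{N+1}}$, and all weights of $R$ are at least $2\mu_g$, we also have
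\[ w(xU_{g-1})\;\geq\;\sum_{i=1}^{g-1}(\mu_i+\mu_{N+1})\quad\mbox{and}\quad w\big(R/U_{N+1}U_{N+1}\big)\;\geq\;4\varepsilon\mu_g. \]
The three left-hand sides add up to $w(R)$. Apart from the term $-(\mu_2-\mu_N)$, the right-hand sides add up to $5\chi_f+(g-6)\mu_g$ if $\varepsilon=0$, and to $5\chi_f+(g-5)\mu_{g-1}-\mu_g$ if $\varepsilon=1$. This is the required inequality.
\end{proof}

These estimates, together with Theorem \ref{nef}, give the main result.

\begin{proof}[Proof of Theorem \ref{main}]
A curve of gonality at least four has genus $g\geq 5$, and either it is a smooth plane quintic or $\Cliff(F)\geq 2$. In the first case, $V$ and $R$ are the spaces of ternary forms of degree two and four. Lemmas \ref{mult} and \ref{forms} then give
\[ K_f^2+\chi_f\;\geq\;15\,\overline w(R)\;\geq\;30\,\overline w(V)\;=\;5\chi_f, \]
which recovers \cite[Theorem 3.3]{BS}. The case $g=5$ is Konno's theorem \cite{K99} quoted in the Introduction.

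Thus we may assume that $g\geq 6$ and $\Cliff(F)\geq 2$. By Theorem \ref{nef}, we may also assume that $\sI$ is not nef. Lemma \ref{mult} and Proposition \ref{weight} now yield
\[ K_f^2-4\chi_f\;\geq\;-(\mu_2-\mu_N)+\varepsilon(g-5)\,\delta_{g-1}+(g-4)\,\mu_g. \]
Adding twice this inequality to that of Lemma \ref{surplus}, we conclude that
\[ 3\,(K_f^2-4\chi_f)\;\geq\;\varepsilon(2g-11)\,\delta_{g-1}+2(g-6)\,\mu_g\;\geq\;0.\qedhere \]
\end{proof}

\begin{rem}
Without any assumption on $\sI$, the first part of Lemma \ref{mult} gives in the same way
\begin{equation}\label{uncond}
3\,(K_f^2-4\chi_f)\;\geq\;\varepsilon(2g-11)\,\delta_{g-1}+2(g-8)\,\mu_g.
\end{equation}
In particular, Theorem \ref{nef} is only needed for $g=6$ and $g=7$.
\end{rem}

\subsection{Trigonal Fibers}

Let $F$ be trigonal of genus $g\geq 5$, with pencil $|D|$ of degree three, and set $P_k=\Sym^kH^0(D)$. By Maroni's description of trigonal curves, there are integers $0\leq a\leq b$ with $a+b=g-2$, and sections $u\in H^0(K_F-aD)$ and $v\in H^0(K_F-bD)$, such that
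\[ V\;=\;uP_a\oplus vP_b . \]
In particular $3b\leq 2g-2$, or equivalently $3a\geq g-4$. We define the non-negative numbers
\[ \alpha=\overline w(V/vP_b)\quad\mbox{and}\quad\beta=\overline w(vP_b), \]
so that $\chi_f=(a+1)\alpha+(b+1)\beta$.

\begin{prop}\label{trigonal}
We have
\[ K_f^2-4\chi_f\;\geq\;(b-2)\,\alpha+(a-2)\,\beta\quad\mbox{and}\quad K_f^2\;\geq\;6b\,\beta. \]
\end{prop}

\begin{proof}
By Noether's theorem $R=v^2P_{2b}+uvP_{a+b}+u^2P_{2a}$, and the sum is direct for dimension reasons. Hence the filtration $v^2P_{2b}\subset vP_bV\subset R$ has quotients $P_{2b}$, $P_{a+b}$ and $P_{2a}$. They are spanned by the products of the weighted spaces $vP_b\simeq P_b$ and $V/vP_b\simeq P_a$, and the multiplication maps respect the weights. By Lemma \ref{forms},
\[ w(R)\;\geq\;2(2b+1)\,\beta+(a+b+1)(\alpha+\beta)+2(2a+1)\,\alpha. \]
The right-hand side is $5\chi_f+(b-2)\alpha+(a-2)\beta$, so the first inequality follows from Lemma \ref{mult}.

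Now let $t_1\geq\ldots\geq t_{b+1}$ be the weights of $vP_b$. The space $V^{t_i}$ contains an $i$-dimensional subspace of $vP_b$, and therefore $d(t_i)\geq 3(i-1)$. We apply Lemma \ref{xiao} to the whole sequence, and then to $t_1\geq t_{b+1}$ alone:
\begin{align*}
K_f^2&\;\geq\;\sum_{i=1}^b(6i-3)(t_i-t_{i+1})+6b\,t_{b+1},\\
K_f^2&\;\geq\;3b\,(t_1-t_{b+1})+6b\,t_{b+1}.
\end{align*}
Adding $b$ times the first inequality to the second, we get $(b+1)K_f^2\geq 6b\sum t_i$, as required.
\end{proof}

\subsection{The Genus Threshold and Irregular Surfaces}

It remains to deduce Theorem \ref{nonhyp} and Corollary \ref{irregular}.

\begin{proof}[Proof of Theorem \ref{nonhyp}]
For (i), we may assume by Theorem \ref{main} that $F$ is trigonal. If $a\geq 2$, the first inequality of Proposition \ref{trigonal} suffices. Otherwise $g=7$ and $(a,b)=(1,4)$. In this case $\chi_f=2\alpha+5\beta$, and the two inequalities read
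\[ K_f^2-4\chi_f\;\geq\;2\alpha-\beta\quad\mbox{and}\quad K_f^2-4\chi_f\;\geq\;-4\,(2\alpha-\beta). \]
One of the right-hand sides is non-negative.

For (ii), suppose first that $F$ is trigonal. Then $a\geq 2$ and $b\geq 4$. Proposition \ref{trigonal} forces $\alpha=0$, and hence $K_f^2\geq 6b\beta>4(b+1)\beta=4\chi_f$, a contradiction. So $\Cliff(F)\geq 2$, and \eqref{uncond} gives $\mu_g=0$ and $\varepsilon\,\delta_{g-1}=0$. If $\delta_{g-1}=0$, then $U_{g-1}$ may be any hyperplane containing $U_{g-2}$, and we choose one without base points. Thus we may assume that $\varepsilon=0$.

By Lemma \ref{surplus}, the weights $\mu_2,\ldots,\mu_{g-1}$ have a common value $\mu$. Lemma \ref{xiao}, applied to $\mu_1\geq\mu$, gives $K_f^2\geq 4\chi_f+(2g-6)(\mu_1-\mu)$. Hence $\mu_1=\mu>0$. Set $U=U_{g-1}$. We saw in the proof of Lemma \ref{ranks} that $UV=R$, so that
\[ 5(g-1)\,\mu\;=\;K_f^2+\chi_f\;\geq\;w(R)\;=\;(3g-3+\dim UU)\,\mu. \]
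Thus $\dim UU\leq 2g-2$. If the morphism $F\to\PP^{g-2}$ defined by $U$ were birational onto its image, Castelnuovo's inequality would give $\dim UU\geq 3(g-1)-3$, which is too large. Since the image has degree at least $g-2$, the morphism is a double cover of a curve of degree $g-1$. Such a curve has geometric genus at most one. As $F$ is not hyperelliptic, it is bielliptic.

Finally, we construct the example. Let $B=\PP^1$, and consider the bundle $W=\PP\big(\sO\oplus\sO(2,1)\big)$ of rank one quotients over $\PP^1\times B$. Denote by $\xi$ its tautological class, and by $h$ and $\phi$ the pull-backs of $\sO(1,0)$ and $\sO(0,1)$. Then
\[ \xi^3=4,\qquad\xi^2h=1,\qquad\xi^2\phi=2,\qquad\xi h\phi=1,\qquad K_{W/B}=-2\xi+\phi. \]
Let $S$ be a general member of the base point free system $|3\xi+h|$, and let $f\colon S\to B$ be the projection. The surface $S$ is smooth, the fibers are connected, and $K_f$ is the restriction of the very ample class $\xi+h+\phi$. Hence $f$ is relatively minimal and non-hyperelliptic. Since the fibers of $W\to B$ are rational surfaces, the adjunction sequence shows that $\sE$ is the direct image of $\sO(1,1)\oplus\sO(3,2)$, that is,
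\[ \sE\;\simeq\;\sO_B(1)^{\oplus 2}\oplus\sO_B(2)^{\oplus 4}. \]
Therefore $g=6$ and $\chi_f=10$, while $K_f^2=(\xi+h+\phi)^2(3\xi+h)=39$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irregular}]
By \cite{Pardini}, a minimal surface of maximal Albanese dimension satisfies $K^2\geq 4\chi$. Hence the Albanese map of $S$ is a fibration $f\colon S\to B$ onto a curve of genus $q=q(S)$. It is relatively minimal, and its fibers have genus $g\geq 2$. We have
\[ K_f^2-4\chi_f\;=\;K_S^2-4\chi(\sO_S)-4(g-1)(q-1)\;<\;0. \]
By Theorem \ref{main}, the general fiber is hyperelliptic or trigonal. In the second case $g\leq 6$ by Theorem \ref{nonhyp}.
\end{proof}

\end{document}
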